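\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\yields}{\longrightarrow}
\newcommand{\R}{\mathbf{R}}

\title{A Short Proof of the Fano and Non-Fano\\ Rank Inequalities and Rate Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dougherty, Freiling, and Zeger obtained two characteristic-dependent linear
rank inequalities from the Fano and non-Fano networks, and determined the
linear rate regions of these networks. We derive both inequalities, with
smaller coefficients on the right-hand side, from one elementary identity
between vectors. The proof needs no auxiliary linear maps and no matrices.
The same identity gives all four characteristic-dependent faces of the rate
regions, and shows that the inequalities hold over every field in dimension
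at most two.
\end{abstract}

\section{Introduction}

A \textit{network} is a directed acyclic multigraph in which some nodes
generate messages and some nodes demand them. Our networks have three
messages $a,b,c$, which are arbitrary vectors of lengths $k_a,k_b,k_c$ over
a finite field. In a \textit{linear solution}, every edge carries $n$ field
symbols that depend linearly on what is available at its tail, and every
demand can be computed linearly at the node that makes it. The
\textit{linear rate region} over the field is the convex hull of the points
$(r_a,r_b,r_c)=(k_a/n,k_b/n,k_c/n)$ that come from linear solutions.
The notation $u,v\yields w$ means that $w$ is a linear function of $u$ and $v$.

For subspaces of a finite-dimensional vector space $V$, let
$H(U_1,\dots,U_m)$ be the dimension of $U_1+\dots+U_m$. Then
\[
H(U|T)=H(U,T)-H(T)\qquad\mbox{and}\qquad I(U;T)=H(U)+H(T)-H(U,T)
\]
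are the codimension of $U\cap T$ in $U$ and the dimension of $U\cap T$.
A list of subspaces in these expressions always stands for its sum.
A \textit{linear rank inequality} is a linear inequality among such
quantities that holds for all choices of subspaces, possibly under a
restriction on the characteristic.

The Fano and non-Fano networks were used in \cite{DFZ05} to show that linear
network coding is insufficient. In \cite{DFZ13}, Dougherty, Freiling, and
Zeger found their linear rate regions in every characteristic, and introduced
what is now called the inverse function method to prove two
characteristic-dependent linear rank inequalities
\cite[Theorems 8.6 and 8.8]{DFZ13}. The two proofs choose $14$ and $18$
linear maps, respectively, and follow their compositions on a series of
auxiliary subspaces. The two difficult rate regions
\cite[Theorems 3.2 and 5.2]{DFZ13} also need block matrix computations that
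continue those of \cite{DFZ05}.

The first characteristic-dependent inequalities are due to Blasiak,
Kleinberg, and Lubetzky \cite{BKL}; see Pe\~na and Sarria \cite{PS} for a
correction and a generalization. The inverse function method was applied to
characteristic three in \cite{DFZ14}. Pe\~na-Macias and Saenz Lesmes
\cite{PSL} recently put it in a general form, and their Theorem~13 includes
the non-Fano inequality of \cite{DFZ13}, with a proof of the same kind.
Other inequalities for the Fano and non-Fano configurations have been
obtained from tensor products \cite{BGILPS} and in the study of classical
and quantum secret sharing \cite{JK,P,SC}.

Here we give short, self-contained proofs of the two inequalities of
\cite{DFZ13} and of the two rate regions. We fix one subspace $P$ and
intersect it with three sums of the other subspaces. The identity
\[
p-2p_1=(p-p_1-p_2)+(p-p_1-p_3)-(p-p_2-p_3)
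\]
shows that these intersections span most of $P$. In characteristic $2$ the
term $2p_1$ vanishes, and in other characteristics we take $p=0$.
What remains is a count of dimensions.

Several ingredients are borrowed. Behind the identity is the classical fact
that the diagonal points of a complete quadrangle are collinear exactly in
characteristic $2$. Shrinking subspaces until a desired inclusion holds, and
paying for the lost dimensions, is a device used in \cite{BKL,DFZ13,PS}.
Measuring what the other subspaces reveal about a distinguished one is the
viewpoint of secret sharing, as in \cite{JK,P}. All the codes below are from
\cite{DFZ13,DFZ05}. Our contribution is the route through
Lemma~\ref{lem:main}; we do not claim that this lemma is logically
independent of the inequalities in the works cited above.

Sections~\ref{sec:F} and~\ref{sec:NF} describe the networks and their rate
regions. The main proof is in Section~\ref{sec:LRI}, which can be read on
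its own, and Section~\ref{sec:bounds} deduces the outer bounds for the
regions. The other rate regions in \cite{DFZ13} need no
characteristic-dependent bound and are not treated here.

\section{Fano network}
\label{sec:F}

The Fano network \cite[Figure 2]{DFZ13} has four coding edges, which carry
vectors $w,x,y,z$, and three receivers. Their inputs and outputs are as follows:
\begin{align*}
\mbox{coding edges:}&\quad a,b\yields w;\quad b,c\yields y;\quad
  w,y\yields x;\quad w,c\yields z;\\
\mbox{receivers:}&\quad y,z\yields a;\quad x,z\yields b;\quad a,x\yields c.
\end{align*}
The remaining edges only deliver these inputs.

\begin{theorem}[{\cite[Theorem 3.2]{DFZ13}}]
\label{thm:Fregion}
Over a finite field of odd characteristic, the linear rate region of the Fano
network consists of the points of $\R^3$ with nonnegative coordinates that
satisfy $r_a\le1$, $r_c\le1$, and
\begin{align}
r_a+2r_b+2r_c&\le4,\label{eq:122}\\
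2r_a+r_b+2r_c&\le4,\label{eq:212}\\
2r_a+2r_b+r_c&\le4.\label{eq:221}
\end{align}
\end{theorem}

\begin{proof}
From $b,c,z$ one computes $y$ and then $a$, so $k_a\le n$. From $a,b,y$ one
computes $w,x,c$ in turn, so $k_c\le n$. The bounds
\eqref{eq:122}--\eqref{eq:221} are proved in Section~\ref{sec:bounds}.

The polytope lies over the unit square in the $(r_a,r_c)$-plane. The segments
from $(4/5,4/5)$ to $(0,0)$, $(1,2/3)$, and $(2/3,1)$ cut this square into
three pieces, and on each piece one of \eqref{eq:122}--\eqref{eq:221} is the
binding bound on $r_b$. So the vertices are
\begin{gather*}
(0,0,0),\ (1,0,0),\ (0,0,1),\qquad (1,0,1),\ (1,1,0),\ (0,1,1),\ (0,2,0),\\
(1,2/3,2/3),\ (2/3,2/3,1),\ (4/5,4/5,4/5).
\end{gather*}
The middle four are attained with $n=1$, $z=w$, $x=y$, and $(w,y)$ equal to
$(a,c)$, $(a,b)$, $(b,c)$, and $(b_1,b_2)$, respectively. Dropping messages
gives the first three.

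For the last three we recall the codes in \cite{DFZ13}, the third of which
is from \cite{DFZ05}. In each code, $c$ can be read off from $a$ and $x$.
We list the symbols that the other two receivers compute, in order.

For $(1,2/3,2/3)$, take
\begin{align*}
w&=(a_1+b_1,\ a_2+b_2,\ a_3), & x&=(a_1-c_1,\ a_2-c_2,\ a_2+b_2),\\
y&=(b_1+c_1,\ b_2+c_2,\ b_1), & z&=(a_1+b_1-c_1,\ a_2+b_2+c_2,\ a_3).
\end{align*}
Then $x,z\yields b_1,c_2,a_2,b_2$ and $y,z\yields b_1,c_1,a_1,a_2,a_3$.

For $(2/3,2/3,1)$, take
\begin{align*}
w&=(a_1+b_1,\ a_2+b_2,\ b_2), & x&=(a_1-c_1,\ a_2-c_2,\ c_3),\\
y&=(b_1+c_1,\ b_2+c_2,\ c_3), & z&=(a_1+b_1-c_1,\ a_2-b_2-c_2,\ c_1).
\end{align*}
Then $x,z\yields b_1,b_2$ and $y,z\yields c_1,b_1,a_1,a_2$.

For $(4/5,4/5,4/5)$, take $w=(a+b,\ b_1+b_4)$, $z=(a+b+c,\ b_1+b_4+c_4)$, and
\begin{align*}
x&=(c_1+a_1,\ c_2+a_2,\ c_3-a_3,\ c_4-a_4,\ a_3+b_3),\\
y&=(c_1-b_1,\ c_2-b_2,\ c_3+b_3,\ c_4+b_4,\ b_2).
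\end{align*}
Then $x,z\yields b_1,b_2,c_3,a_3,b_3,a_4,c_4,b_4$ and
$y,z\yields a_3,a_4,b_1,b_2,c_1,c_2,a_1,a_2$.
\end{proof}

\section{Non-Fano network}
\label{sec:NF}

In the same notation, the non-Fano network \cite[Figure 6]{DFZ13} is given by
\begin{align*}
\mbox{coding edges:}&\quad a,b\yields w;\quad a,c\yields x;\quad
  b,c\yields y;\quad a,b,c\yields z;\\
\mbox{receivers:}&\quad y,z\yields a;\quad x,z\yields b;\quad
  w,z\yields c;\quad w,x,y\yields c.
\end{align*}

\begin{theorem}[{\cite[Theorem 5.2]{DFZ13}}]
\label{thm:NFregion}
Over a finite field of characteristic $2$, the linear rate region of the
non-Fano network is the part of the cube $[0,1]^3$ on which
\begin{equation}
r_a+r_b+r_c\le5/2.\label{eq:222}
\end{equation}
\end{theorem}

\begin{proof}
Any two messages together with $z$ determine the third, so
$k_a,k_b,k_c\le n$. The bound \eqref{eq:222} is proved in
Section~\ref{sec:bounds}. It cuts the corner $(1,1,1)$ off the cube, and the
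new vertices are the three permutations of $(1,1,1/2)$. The code
\[
w=(a_1,b_1),\quad x=(a_1+c,\ a_2),\quad y=(b_1+c,\ b_2),\quad
z=(a_1+b_1+c,\ a_2+b_2)
\]
of \cite{DFZ13} attains $(1,1,1/2)$, since $a=z-y$, $b=z-x$, and
$c=z_1-w_1-w_2$, while $w,x,y$ determine all three messages. Because of this
last property, the roles of the messages may be permuted. The other seven
vertices are attained by dropping messages.
\end{proof}

\section{Linear Rank Inequalities from One Identity}
\label{sec:LRI}

In this section $V$ is a finite-dimensional vector space over an arbitrary
field. For the two lemmas, let $P,U_1,U_2,U_3,T_1,T_2,T_3$ be subspaces of
$V$, and put
\begin{gather*}
L_1=U_1+T_2+T_3,\qquad L_2=T_1+U_2+T_3,\qquad L_3=T_1+T_2+U_3,\\
S=(P\cap L_1)+(P\cap L_2)+(P\cap L_3).
\end{gather*}
One may picture the triples $P,U_i,T_i$ as the three lines through a point of
the Fano plane. The $L_i$ are then three of the four lines that miss the point.

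\begin{lemma}
\label{lem:id}
For $i=1,2,3$, let $u_i=p_i+t_i$ with $u_i\in U_i$, $p_i\in P$, and
$t_i\in T_i$. If $p=u_1+u_2+u_3$ lies in $P$, then $p-2p_1\in S$.
\end{lemma}

\begin{proof}
We have
\begin{equation}
\label{eq:three}
\begin{aligned}
p-p_2-p_3&=u_1+t_2+t_3\in P\cap L_1,\\
p-p_1-p_3&=t_1+u_2+t_3\in P\cap L_2,\\
p-p_1-p_2&=t_1+t_2+u_3\in P\cap L_3.
\end{aligned}
\end{equation}
Subtract the first line from the sum of the other two.
\end{proof}

\begin{lemma}
\label{lem:main}
Let $\sigma=I(P;L_1)+I(P;L_2)+I(P;L_3)+H(U_2|P,T_2)+H(U_3|P,T_3)$.
If the characteristic is not $2$, then
\begin{equation}
H(P)\le\sigma+H(P|U_1,T_1)+H(U_1|U_2,U_3).\label{eq:odd}
\end{equation}
If the characteristic is $2$, then
\begin{equation}
H(P)\le\sigma+H(P|U_1,U_2,U_3)+H(U_1|P,T_1)-I(P;T_1).\label{eq:even}
\end{equation}
\end{lemma}

\begin{proof}
Since $P\cap T_1$ lies in both $P\cap L_2$ and $P\cap L_3$,
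\begin{equation}
H(S)\le I(P;L_1)+I(P;L_2)+I(P;L_3)-I(P;T_1).\label{eq:S}
\end{equation}
In each case we exhibit a large subspace $Q$ of $S$. Let
$U_i'=U_i\cap(P+T_i)$, which has codimension $H(U_i|P,T_i)$ in $U_i$.
Note that when one term of a sum or an intersection shrinks by $d$
dimensions, the result shrinks by at most $d$ dimensions.

If the characteristic is not $2$, let
\[
Q=P\cap\bigl(T_1+(U_1\cap(U_2'+U_3'))\bigr).
\]
Any $p_1\in Q$ can be written as $u_1-t_1$, where $u_1\in U_1$, $t_1\in T_1$,
and $u_1+u_2+u_3=0$ for some $u_2\in U_2'$ and $u_3\in U_3'$.
Lemma~\ref{lem:id} with $p=0$ gives $-2p_1\in S$, so $Q\subseteq S$.
We obtain $Q$ from $P\cap(T_1+U_1)$ by shrinking $U_1$ to $U_1\cap(U_2+U_3)$
and then shrinking $U_2,U_3$ to $U_2',U_3'$. Hence
\[
H(Q)\ge H(P)-H(P|U_1,T_1)-H(U_1|U_2,U_3)-H(U_2|P,T_2)-H(U_3|P,T_3),
\]
and \eqref{eq:odd} follows from \eqref{eq:S}.

If the characteristic is $2$, let
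\[
Q=P\cap(U_1'+U_2'+U_3').
\]
For any $p\in Q$, Lemma~\ref{lem:id} gives $p=p-2p_1\in S$, so again
$Q\subseteq S$. This time
\[
H(Q)\ge H(P)-H(P|U_1,U_2,U_3)-\sum_{i=1}^3H(U_i|P,T_i),
\]
and \eqref{eq:even} follows from \eqref{eq:S}.
\end{proof}

From now on, $A,B,C,W,X,Y,Z$ are arbitrary subspaces of $V$, and
\[
R=H(A)+H(B)+H(C)-H(A,B,C)\ge0.
\]
For any subspaces $P$ and $L$ we have $H(A,B,C)\le H(P,L)+H(A,B,C|P,L)$, and so
\begin{equation}
I(P;L)\le H(P)-H(A,B,C)+H(L)+H(A,B,C|P,L).\label{eq:count}
\end{equation}
We will bound the last two terms by adjoining one subspace at a time, that
is, by the chain rule and the fact that extra conditioning cannot increase $H$.

\subsection{The Inequality for the Fano Network}

\begin{theorem}
\label{thm:F}
If the characteristic is not $2$, then
\begin{align}
2H(A)+H(B)+2H(C)&\le H(W)+H(X)+H(Y)+H(Z)\notag\\
&\quad+2H(A|Y,Z)+H(B|X,Z)+2H(C|A,X)\notag\\
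&\quad+2H(X|W,Y)+H(Z|W,C)\notag\\
&\quad+2H(W|A,B)+2H(Y|B,C)+3R.\label{eq:F}
\end{align}
\end{theorem}

Theorem 8.6 of \cite{DFZ13} is this inequality with the last five
coefficients raised from $2,1,2,2,3$ to $3,3,5,5,5$. It follows at once,
since those five terms are nonnegative.

\begin{proof}
Take $P=B$, $(U_1,U_2,U_3)=(X,W,Y)$, and $(T_1,T_2,T_3)=(Z,A,C)$ in
\eqref{eq:odd}:
\begin{align*}
H(B)&\le I(B;A,C,X)+I(B;C,W,Z)+I(B;A,Y,Z)\\
&\quad+H(W|A,B)+H(Y|B,C)+H(B|X,Z)+H(X|W,Y).
\end{align*}
Apply \eqref{eq:count} to the first three terms, with these upper bounds:
\[
\begin{array}{c|l|l}
L & H(L)\mbox{ is at most} & H(A,B,C|B,L)\mbox{ is at most}\\ \hline
A+C+X & H(A)+H(X)+H(C|A,X) & 0\\
C+W+Z & H(C)+H(W)+H(Z|W,C) & H(Y|B,C)+H(A|Y,Z)\\
A+Y+Z & H(Y)+H(Z)+H(A|Y,Z) & H(W|A,B)+H(X|W,Y)+H(C|A,X)
\end{array}
\]
The three terms total at most the sum of these six bounds plus
\[
3H(B)-3H(A,B,C)=3R-3H(A)-3H(C).
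\]
Collecting terms gives \eqref{eq:F}.
\end{proof}

\subsection{The Inequality for the non-Fano Network}

\begin{theorem}
\label{thm:NF}
If the characteristic is $2$, then
\begin{align}
2H(A)+2H(B)+2H(C)&\le H(W)+H(X)+H(Y)+2H(Z)\notag\\
&\quad+2H(A|Y,Z)+2H(B|X,Z)\notag\\
&\quad+H(C|W,Z)+H(C|W,X,Y)\notag\\
&\quad+H(W|A,B)+2H(X|A,C)+2H(Y|B,C)+3R.\label{eq:NF}
\end{align}
Consequently the inequality of \cite[Theorem 8.8]{DFZ13} holds:
\begin{align}
2H(A)+3H(B)+2H(C)&\le H(W)+H(X)+H(Y)+3H(Z)\notag\\
&\quad+2H(A|Y,Z)+3H(B|X,Z)\notag\\
&\quad+H(C|W,Z)+H(C|W,X,Y)+6H(Z|A,B,C)\notag\\
&\quad+2H(W|A,B)+4H(X|A,C)+3H(Y|B,C)+7R.\label{eq:NFold}
\end{align}
\end{theorem}

\begin{proof}
Take $P=C$, $(U_1,U_2,U_3)=(W,X,Y)$, and $(T_1,T_2,T_3)=(Z,A,B)$ in
\eqref{eq:even}:
\begin{align*}
H(C)&\le I(C;A,B,W)+I(C;B,X,Z)+I(C;A,Y,Z)\\
&\quad+H(X|A,C)+H(Y|B,C)+H(C|W,X,Y)+H(W|C,Z)-I(C;Z).
\end{align*}
For the last two terms,
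\[
H(W|C,Z)-I(C;Z)=H(C,W,Z)-H(C)-H(Z)\le H(W)+H(C|W,Z)-H(C).
\]
Apply \eqref{eq:count} to the first three terms, with these upper bounds:
\[
\begin{array}{c|l|l}
L & H(L)\mbox{ is at most} & H(A,B,C|C,L)\mbox{ is at most}\\ \hline
A+B+W & H(A)+H(B)+H(W|A,B) & 0\\
B+X+Z & H(X)+H(Z)+H(B|X,Z) & H(Y|B,C)+H(A|Y,Z)\\
A+Y+Z & H(Y)+H(Z)+H(A|Y,Z) & H(X|A,C)+H(B|X,Z)
\end{array}
\]
The three terms total at most the sum of these six bounds plus
$3R-3H(A)-3H(B)$. Collecting terms gives \eqref{eq:NF}.

Next, $H(A,B,C)\le H(A)+H(C)+H(Z)+H(X|A,C)+H(B|X,Z)$, which says that
\[
H(B)\le H(Z)+H(X|A,C)+H(B|X,Z)+R.
\]
To get \eqref{eq:NFold}, add this to \eqref{eq:NF}, together with
\[
0\le H(W|A,B)+H(X|A,C)+H(Y|B,C)+6H(Z|A,B,C)+3R.\qedhere
\]
\end{proof}

\subsection{The Role of the Characteristic}

The next result includes Theorems 8.7 and 8.9 of \cite{DFZ13}, where the
low-dimensional case is handled by software or by an enumeration of cases.

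\begin{theorem}
If $\dim V\le2$, then the inequalities in Theorems~\ref{thm:F}
and~\ref{thm:NF} hold over every field. If $\dim V\ge3$, then each of them
fails for some subspaces in every excluded characteristic, even in the weaker
form given in \cite{DFZ13}.
\end{theorem}

\begin{proof}
Let $\dim V\le2$. The characteristic was used only to pass from
$p-2p_1\in S$ to $p_1\in S$ or to $p\in S$. So it suffices to show that
$p_1\in S$ always holds in Lemma~\ref{lem:id}. If some $L_i$ equals $V$,
then $S=P$. Otherwise every $L_i$ has dimension at most $1$. If $t_3\ne0$,
then $t_3$ spans both $L_1$ and $L_2$, so $p_1=u_1-t_1\in P\cap L_1$.
If $t_3=0$, then $p_3=u_3\in P\cap L_3$, and $p_1-p_3\in S$ by the first and
last lines of \eqref{eq:three}.

For $\dim V\ge3$ we use the standard example, as in \cite{DFZ13}. Choose
independent vectors $e_1,e_2,e_3$, and let $A,B,C,W,X,Y,Z$ be spanned by
\[
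e_1,\quad e_2,\quad e_3,\quad e_1+e_2,\quad e_1+e_3,\quad e_2+e_3,\quad
e_1+e_2+e_3,
\]
respectively. Then $R=0$. In characteristic $2$, every conditional term of
\eqref{eq:F} vanishes, and both forms of that inequality read $5\le4$.
In any other characteristic, every conditional term of \eqref{eq:NF} and
\eqref{eq:NFold} vanishes, and they read $6\le5$ and $7\le6$.
\end{proof}

\section{Proofs of the deferred rate bounds}
\label{sec:bounds}

Consider a linear solution of either network. Let $V$ be the space of linear
forms in the $k=k_a+k_b+k_c$ message symbols, and let $A,B,C,W,X,Y,Z$ be
spanned by the components of $a,b,c,w,x,y,z$. Then $V=A\oplus B\oplus C$, so
$R=0$, and each of $W,X,Y,Z$ has dimension at most $n$. Each relation of the
network makes a conditional term vanish. For example, $a,b\yields w$ gives
$H(W|A,B)=0$.

For the Fano network in odd characteristic, \eqref{eq:F} therefore gives
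\eqref{eq:212}. For the other two bounds, apply \eqref{eq:odd} with
\begin{align*}
P&=A, & (U_1,U_2,U_3)&=(Z,W,C), & (T_1,T_2,T_3)&=(Y,B,X);\\
P&=C, & (U_1,U_2,U_3)&=(A,Y,Z), & (T_1,T_2,T_3)&=(X,B,W).
\end{align*}
In both cases all four conditional terms vanish, and two of the $L_i$ are
$B+X+Z=X+Z$ and $W+X+Y=W+Y$. The third is $B+C$ in the first case and $A+B$
in the second, so it meets $P$ only in $0$.

In both cases we also have $P+X+Z=P+W+Y=V$, as the following computations
show (read each list on the right in order):
\[
a,x,z\yields b,c;\qquad a,w,y\yields x,c,z,b;\qquad
c,x,z\yields b,y,a;\qquad c,w,y\yields x,z,a,b.
\]
Therefore
\[
H(P)\le I(P;X,Z)+I(P;W,Y)\le2\bigl(H(P)+2n-k\bigr),
\]
that is, $2k-H(P)\le4n$. This is \eqref{eq:122} for $P=A$ and \eqref{eq:221}
for $P=C$, which completes the proof of Theorem~\ref{thm:Fregion}.

For the non-Fano network in characteristic $2$, \eqref{eq:NF} gives
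$2k\le5n$. This is \eqref{eq:222}, which completes the proof of
Theorem~\ref{thm:NFregion}.

The sharper form \eqref{eq:NF} matters in this last step. A remark following
Theorem 8.8 of \cite{DFZ13} says that \eqref{eq:NFold} implies
\eqref{eq:222}, but substitution into \eqref{eq:NFold} gives only
$2r_a+3r_b+2r_c\le6$, which allows the point $(6/7,6/7,6/7)$. The separate
matrix proof of \eqref{eq:222} in \cite{DFZ13} does not depend on that remark.

\end{document}
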